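\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\G}{\Gamma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ep}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Compact singular Levi-flat hypersurfaces and algebraic webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Levi foliation of a compact real analytic Levi-flat
hypersurface in a projective manifold extends to a global algebraic $d$-web as
soon as one leaf has infinite holonomy. No assumption is made on the
singularities. In a surface, a Levi foliation that does not extend either has
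algebraic leaves or preserves a diffuse transverse measure of full support.
\end{abstract}

\maketitle

\section{Introduction}

The regular part $\G^*$ of a real analytic Levi-flat hypersurface $\G$ is
foliated by complex hypersurfaces. The basic problem about this {\it Levi
foliation} is to recognize it as the trace of a holomorphic object on the
ambient manifold. Brunella \cite{Br1} observed that near a singular point the
right object is a web, that is, a multiple-valued foliation. Shafikov and
Sukhov \cite{SS} constructed this web near every nondicritical point, and near
every point of a real algebraic hypersurface. We study the global problem. If
$\G$ is compact and lies in a projective manifold $X$, is the Levi foliation
given by an {\it algebraic} differential equation on $X$?

For nonsingular $\G$ the answer is positive when $X\setminus\G$ is Stein, by
Lins Neto \cite{LN}. It is also positive when $\G$ is nonsingular, $X$ is a
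surface and there is no transverse invariant measure, by Canales Gonz\'alez
\cite{Ca}. The global results known to us for singular $\G$ assume that leaves
are algebraic or that the foliation already extends; see \cite{Le1,FMR,Sc}.
Some hypothesis is needed, because Lebl \cite{Le2} found a transcendental family
of lines in $\C\PP^2$ which sweeps out a real analytic hypersurface. We show
that the extension can fail only in the absence of holonomy.

The germs of nonsingular real analytic hypersurfaces contained in $\G$ form a
manifold immersed in $X$. We call its connected components the {\it sheets} of
$\G$. Every component of $\G^*$ lies in a sheet, and a sheet continues across
the self-intersections of $\G$. Our main result is the following.

\begin{theorem}\label{t.1}
Let $\G$ be a compact real analytic Levi-flat hypersurface, with arbitrary
singularities, in a projective manifold $X$ of dimension $n\ge2$. Let $M$ be a
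sheet of $\G$. If some leaf of $M$ has infinite holonomy group, then the Levi
foliation of $M$ extends to an algebraic $d$-web on $X$.
\end{theorem}

Dicritical points, singular compact leaves and umbrellas are all allowed, and
$\G$ need not be coherent or have a global defining function. The conclusion
concerns the differential equation only: $\G$ and its leaves may be
transcendental, even in $\C\PP^2$ (Example~\ref{e.triangle}). We deduce
Theorem~\ref{t.1} from a more precise statement in dimension two.

\begin{theorem}\label{t.2}
Let $M$ be a sheet of a compact real analytic Levi-flat hypersurface in a
projective surface $X$. Then at least one of the following holds:
\begin{itemize}
\item[(a)] The Levi foliation of $M$ extends to an algebraic $d$-web on $X$.
\item[(b)] All leaves of $M$ lie in algebraic curves of bounded degree.
\item[(c)] The Levi foliation of $M$ preserves a locally finite transverse
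measure without atoms and with full support, and all its leaves but finitely
many are dense in $M$.
\end{itemize}
\end{theorem}

The proof in \cite{Ca} rests on the negativity of Lyapunov exponents
\cite{DK}. This is not available for singular hypersurfaces, and it fails in the
presence of compact leaves. Our starting point is instead the phenomenon seen
on the worm domain \cite{DF}: holonomy forces pseudoconvex neighbourhoods to be
large. If the web is transcendental, a count of polynomials in the manner of
Siegel and Andreotti \cite{An} (compare Sadullaev \cite{Sa}) gives pseudoconvex
neighbourhoods of a resolution of $\G$ whose complements come arbitrarily close
to it. We show that the harmonic measures of these complements are almost
pluriharmonic, and that their gradients produce a transverse invariant measure.
The integration by parts in this step goes back to Grauert and Riemenschneider
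\cite{GR}; see also \cite{NR}. Compact leaves need separate barriers. For these
we adapt ideas of Ueda \cite{U1,U2} to arbitrary singular curves.

\section{Background: Levi-flat hypersurfaces and algebraic webs}

\subsection{Levi-flat hypersurfaces}
A {\it real analytic hypersurface} is a closed set $\G\subset X$ of dimension
$2n-1$ which is locally the zero set of a real analytic function. Its regular
part $\G^*$ is the set where it is an analytic submanifold of dimension $2n-1$.
The rest of $\G$ is semianalytic of dimension at most $2n-2$. We call $\G$
{\it Levi-flat} if $\G^*$ is. Then every sheet is Levi-flat, so it has the form
$\{\operatorname{Im}w=0\}$ in suitable local holomorphic coordinates. The level
sets of $w$ form the unique local holomorphic extension of the Levi foliation.

\subsection{Algebraic webs}
Let $\PP T^*X$ be the projectivized cotangent bundle. An irreducible {\it
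algebraic $d$-web} is an irreducible $n$-dimensional algebraic subvariety of
$\PP T^*X$, generically $d$-to-one over $X$, on which the contact form is
integrable. It {\it extends} the Levi foliation of $M$ if it contains the
complex tangent hyperplanes of $M$. By analytic continuation, such a web exists
if and only if the graph $z\mapsto[dw(z)]$ of one local holomorphic extension
has $n$-dimensional Zariski closure.

\subsection{Three known results}

\begin{theorem}[Brunella {\cite[\S2]{Br1}}]\label{t.Br}
Let $\Lambda\subset\PP T^*X$ be the set of complex tangent hyperplanes of
$\G^*$. Near each point $y\in\overline\Lambda$, the set $\Lambda$ is contained
in a complex analytic set $Y_y$ of dimension $n$.
\end{theorem}

\begin{theorem}[Cerveau and Lins Neto \cite{CL}]\label{t.CL}
A germ of singular holomorphic foliation of codimension one which is tangent to
an irreducible germ of real analytic hypersurface has a nonconstant meromorphic
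first integral.
\end{theorem}

\begin{theorem}[Sacksteder \cite{Sac}]\label{t.Sa}
Consider a pseudogroup generated by finitely many analytic diffeomorphisms of
intervals which extend to neighbourhoods of the closures of their domains. Let
$Q$ be a compact minimal set which is a Cantor set and contains no endpoint of
these intervals. Then some element fixes a point of $Q$ and has derivative of
modulus less than $1$ there.
\end{theorem}

\section{Resolution and compact curves}

In Sections 3--5 we assume that $n=2$. The first step refines the construction
in \cite{Br1}.

\begin{prop}\label{p.model}
There exist a connected complex surface $Y$, a holomorphic map
$\sigma:Y\to\PP T^*X$ whose projection $\pi:Y\to X$ is generically a local
biholomorphism, and a compact connected set $N\subset\pi^{-1}(\G)$ with the
following properties. Here $\F$ is the singular foliation of $Y$ defined by the
contact form.
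\begin{enumerate}
\item[(i)] $M$ lifts to an immersed hypersurface in $N$, along which $\F$ is
regular and induces the Levi foliation.
\item[(ii)] Each point of $N$ is the centre of a chart $(x,y)$ in which $\F$ has
a first integral $f=y$ or $f=x^py^q$, with $p,q$ coprime, and
$N=f^{-1}(\gamma)$. Here $\gamma$ is a finite union of semianalytic arcs issuing
from $0$.
\item[(iii)] Each singular point of $\F$ in $N$ lies on a compact curve in $N$.
\end{enumerate}
\end{prop}

\begin{proof}
The irreducible germs of complex surfaces in $\PP T^*X$ form a normal complex
space. Its charts are the normalizations of local analytic surfaces, and it is
Hausdorff by the identity theorem. For $p\in\G^*$, the graph of the holomorphic
extension of the Levi foliation at $p$ is a point of this space. Let $N^*$ be
the set of these points. Over a neighbourhood of $y\in\overline\Lambda$, each of
them has a real hypersurface in common with the surface $Y_y$ of
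Theorem~\ref{t.Br}, so it is a germ of a component of $Y_y$. Hence $N^*$ has
compact closure. We resolve the singularities of a neighbourhood of this
closure.

At a point of $\overline{N^*}$, some component of the germ of $\pi^{-1}(\G)$
contains an open piece of $N^*$, and so is tangent to $\F$. By
Theorem~\ref{t.CL}, $\F$ has local meromorphic first integrals. After finitely
many blow-ups of singular points of $\F$, these become monomial as in (ii), and
the invariant curves in $\overline{N^*}$ have simple normal crossings. Blowing
up the remaining singular points once more gives (iii). Let $N$ be the component
of $\overline{N^*}$ containing the lift of $M$, and let $Y$ be a small connected
neighbourhood of $N$.

It remains to describe $N$ in a chart. The fibres $f^{-1}(c)$, $c\ne0$, are
connected. Whether the fibre through $(x_0,y)$ lies in $\pi^{-1}(\G)$ is a real
analytic condition on $y$. So for small $c\neq0$ this happens exactly on a
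finite union of semianalytic arcs. A fibre that meets $N^*$ lies in
$\pi^{-1}(\G)$, by analytic continuation. Conversely, the preimage of one of the
arcs is a real hypersurface which is tangent to $\F$ and is mapped into $\G$.
Its generic point is mapped to $\G^*$, and therefore belongs to $N^*$. This
proves (ii).
\end{proof}

Two compact curves in $N$ can meet only at singular points of $\F$. A maximal
connected finite union $E$ of such curves will be called a {\it block}. It is
{\it complete} if at each of its points it contains the whole germ $\{f=0\}$.
Otherwise it is {\it incomplete}, and finitely many noncompact branches of
$\{f=0\}$ leave it. By (ii) and (iii), the points where $N$ or $\F$ is singular
form a compact analytic set, which lies in finitely many blocks. These include
all incomplete blocks. Let $N^\circ$ be the complement in $N$ of these finitely
many blocks. It is a nonsingular Levi-flat hypersurface.

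Cover a block $E$ by finitely many charts centred on it. Let $b_\alpha$ be the
number of arcs in $\gamma_\alpha$, and put $F_\alpha=f_\alpha^{b_\alpha}$. The
order of $F_\alpha$ along a branch of $\{f_\alpha=0\}$ is the number of
half-sheets of $N$ which end on that branch. So the $F_\alpha$ define a divisor
$D$ near $E$, of multiplicity $2$ on the noncompact branches. The units
$F_\alpha/F_\beta$ are first integrals, hence locally constant on $E$. Thus $D$
has degree zero on every component of $E$. By Zariski's lemma, {\it an
incomplete block has negative definite intersection matrix}.

\begin{lemma}\label{l.cover}
A block $E$ has a neighbourhood $U$ and a proper surjective generically finite
map $\tilde U\to U$, from a connected surface, with the following properties.
The preimage $\tilde E$ is connected and has smooth components. The surface
$\tilde U$ is covered by finitely many charts, each with a first integral
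$w_\alpha$ equal to $y$ or to $xy$, and the charts of the second kind are
disjoint. On overlaps $w_\alpha=g_{\alpha\beta}(w_\beta)$ with
$g_{\alpha\beta}\in\operatorname{Diff}(\C,0)$, and $g_{\alpha\beta}$ is the
identity along a spanning tree of the nerve. The preimage $\tilde N$ of $N$ is
$w_\alpha^{-1}(\gamma)$, where $\gamma$ is a finite union of arcs. Each arc is
preserved by all the $g_{\alpha\beta}$, and one is tangent to the positive real
axis.
\end{lemma}

\begin{proof}
The bundle $\mathcal O(D)$ is topologically trivial near $E$. So for every $k$
the surfaces $w_\alpha^k=F_\alpha$ glue to a cyclic covering. Take $k$ divisible
by all multiplicities of $D$, normalize, take a component, and resolve
minimally. As in the semistable reduction theorem \cite[III.10]{BHPV}, the
divisor of $w_\alpha$ becomes reduced with normal crossings. The transition maps
permute the finitely many arcs, and on a further finite unramified covering no
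nontrivial permutation arises along a loop. Finally transport one $w_\alpha$
along a spanning tree, and rotate it.
\end{proof}

Let $G$ be the group generated by the $g_{\alpha\beta}$. All its elements have
positive derivative at $0$. We say that $E$ is {\it trivial} if $G$ is trivial,
{\it hyperbolic} if some $g'_{\alpha\beta}(0)\ne1$, and {\it parabolic}
otherwise.

\begin{lemma}\label{l.trivial}
If some complete block is trivial, then Theorem~\ref{t.2}(b) holds.
\end{lemma}

\begin{proof}
In this case the $w_\alpha$ define a proper function on $\tilde U$. So all
plaques of $\F$ near $E$ are mapped into curves of some bounded degree $k$. In
any chart, the condition that the plaque through $(x_0,y)$ be mapped into the
zero set of a nonzero section of $\mathcal O_X(k)$ is complex analytic in $y$.
Hence it passes from one chart to the next, and $N$ is connected.
\end{proof}

\section{Proof of Theorem~\ref{t.2}: compact leaves}

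From now on we assume that neither (a) nor (b) holds. By Lemma~\ref{l.trivial},
each complete block is then parabolic or hyperbolic. In this section we use the
failure of (a) to construct closed sets $A_j$ which obey a maximum principle and
approach $N$. We then show that they keep away from the complete blocks.

\subsection{The sets $A_j$}
Embed $\PP T^*X$ in a projective space. For a compact neighbourhood $K$ of $N$,
consider the functions $\frac1k\log\|P\circ\sigma\|$, where $k\ge1$ and $P$ is a
section of $\mathcal O(k)$ with $\|P\circ\sigma\|\le1$ on $K$. Let $A_K\subset Y$
be the set of points near which this family is not uniformly bounded above. It
is closed and misses the interior of $K$.

\begin{lemma}\label{l.siegel}
The set $A_K$ meets $K$.
\end{lemma}

\begin{proof}
Otherwise $K$ has a neighbourhood $K'$ with
$\sup_{K'}\|P\circ\sigma\|\le C^k\sup_K\|P\circ\sigma\|$ for all $P$. Choose
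finitely many coordinate balls in $K'$ such that the concentric balls of half
the radius cover $K$. Suppose that $P\circ\sigma$ vanishes to order $\nu$ at all
the centres. The Schwarz lemma gives
$\sup_K\|P\circ\sigma\|\le C_1^k2^{-\nu}\sup_K\|P\circ\sigma\|$. For
$\nu\ge C_2k$ this forces $P\circ\sigma=0$. Hence the sections $P\circ\sigma$
span a space of dimension $O(k^2)$. So the Zariski closure of $\sigma(Y)$ is a
surface, which is (a).
\end{proof}

Let $K_j$ shrink to $N$, put $A_j=A_{K_j}$, and let $A_\infty$ be the set of
limit points of sequences $p_j\in A_j$. Then $A_j\cap N=\varnothing$, while
$A_\infty\cap N\neq\varnothing$.

In a chart, the functions of our family become plurisubharmonic after adding one
bounded potential. Applying the maximum principle to a disc and its translates,
we obtain the following property of $A=A_j$.
\begin{itemize}
\item[(D)] If the boundary of a closed holomorphic disc in a chart misses $A$,
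then so does the whole disc.
\end{itemize}
In particular $Y\setminus A$ is locally pseudoconvex. Call a smooth real
function $\Psi$ a {\it barrier} at $p$ if it is strictly plurisubharmonic there,
or if $d\Psi(p)\ne0$ and its Levi form is positive on $\ker\partial\Psi(p)$. In
either case there is a small disc centred at $p$ on whose boundary
$\Psi>\Psi(p)$. So (D) implies:
\begin{itemize}
\item[(M)] The restriction of $\Psi$ to $A$ has no local maximum at a point
where $\Psi$ is a barrier.
\end{itemize}
By perturbation, pluriharmonic functions satisfy the maximum principle on the
intersection of $A$ with a compact subset of a chart.

\begin{prop}\label{p.block}
The set $A_\infty$ meets no complete block.
\end{prop}

Pull the family of functions back to the surface $\tilde U$ of
Lemma~\ref{l.cover}. The set where the pulled back family is unbounded again
satisfies (D) and (M), and it misses $\tilde N$. As $\tilde U\to U$ is proper
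and surjective, it suffices to show that {\it a fixed neighbourhood of
$\tilde E$ misses every closed set $A\subset\tilde U\setminus\tilde N$ with
property} (M).

On $\tilde U\setminus\tilde E$ we use the coordinates $(z,\zeta)$, where
$\zeta=\log w_\alpha$. Here $z=x$ in a chart with $w_\alpha=y$, and $z=\log x$
in a chart with $w_\alpha=xy$.

\subsection{Parabolic blocks}
Let $m\ge1$ be the largest integer such that $g_{\alpha\beta}(w)=w+O(w^{m+1})$
for all $\alpha,\beta$, and put $\xi_\alpha=w_\alpha^{-m}$. Then
$$\xi_\alpha-\xi_\beta=c_{\alpha\beta}+O(w_\beta),$$
and the constants $c_{\alpha\beta}$ define a nonzero class in $H^1(\tilde E)$.
They are real. Indeed, for $w$ on the arc tangent to the positive real axis, the
direction of the chord $g_{\alpha\beta}(w)-w$ tends to a real one as $w\to0$.

We shall construct a barrier on a punctured neighbourhood of $\tilde E$ which
tends to $+\infty$ at $\tilde E$. By (M), $A$ then misses a fixed superlevel set
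of this barrier, as required.

Take a partition of unity $\{\theta_\alpha\}$ which is locally constant near the
nodes. Put $w=\sum\theta_\alpha w_\alpha$, $\ep=|w|$ and $L=\log(1/\ep)$. We
write $O^*(\ep^k)$ for a function each of whose derivatives in $(z,\zeta)$,
including the function itself, is bounded by $C\ep^kL^a$ with some $C$ and $a$.

The level surface $C_t=\{w=t\}$ is compact and connected, and it is locally a
graph $\zeta=\log t+O^*(\ep^m)$. It consists of a part close to the complement
of the nodes in $\tilde E$, and of cylinders of length about $L$. Give $C_t$ the
conformal structure induced by a Hermitian metric on $\tilde U$, and a conformal
metric of bounded geometry equal to $|dz|^2$ on the cylinders. On functions that
are $O^*(\ep^k)$, its Laplacian agrees with the Laplacian of the leaves up to
$O^*(\ep^{k+m})$.

There is a complex vector field $Z$ with $Zw=w$ and $Z\bar w=0$ such that
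$$
Z=\partial_\zeta+O^*(\ep)\ \text{ off the cylinders},\qquad
Z=\partial_\zeta+\chi\Big(\frac{\log|x|}{\log|xy|}\Big)\partial_z\ \text{ on them}.
$$
Here $\chi$ is smooth, equal to $0$ near $0$ and to $1$ near $1$. The flows of
the real and imaginary parts of $Z$ identify nearby surfaces $C_t$. They change
the metric with bounded derivatives, and they change the conformal structure at
the rate $O(1/L)$. The area and diameter of $C_t$ are $O(L)$, so its first
eigenvalue is at least $cL^{-2}$. Elliptic estimates, applied also to the
equation differentiated along these flows, now give the following.
\begin{itemize}
\item[(P)] If a function is $O^*(\ep^k)$ and has mean zero on every $C_t$, then
it is the Laplacian along the $C_t$ of a function which is $O^*(\ep^k)$.
\end{itemize}

By (P) we can add a global function to $\sum_\beta\theta_\beta c_{\alpha\beta}$
and obtain real functions $h_\alpha=O^*(1)$ which are harmonic on each $C_t$ and
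satisfy $h_\alpha-h_\beta=c_{\alpha\beta}$. Let $\eta=dh_\alpha|_{C_t}$. Since
$\pi_1(C_t)\to\pi_1(\tilde E)$ is onto, $\eta$ has a fixed nonzero period along
a loop of length $O(L)$. The mean value inequality gives $\|\eta\|\ge c/L$,
where $\|\cdot\|$ is the norm of $L^2(C_t)$.

The derivative $\dot\eta$ of $\eta$ along either flow is exact. Differentiating
$d{*}\eta=0$ and pairing with a primitive of $\dot\eta$, we get
$\|\dot\eta\|\le C\|\eta\|/L$. So the differential of $Zh$ along $C_t$ has norm
at most $C\|\eta\|/L$. Since $h_{z\bar z}=O^*(\ep)$ and the derivatives of the
coefficients of $Z$ are $O(1/L)$, this gives
\begin{equation}\label{e.mixed}
\|h_{\zeta\bar z}\|\le \frac CL\|h_z\|+O^*(\ep),\qquad \|h_z\|\ge\frac cL .
\end{equation}

Put $\Xi=\sum\theta_\alpha(\xi_\alpha-h_\alpha)$ and $\Phi=|\Xi|^2$. For a smooth
curve this is essentially Ueda's function \cite{U1}. In the coordinates
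$(z,\xi)$, $\xi=\xi_\alpha$, we have
$$
\Xi=\xi-H,\qquad H=h+O^*(\ep),\qquad H_{z\bar z}=O^*(\ep),\qquad
\partial_\xi=-\frac1{m\xi}\partial_\zeta .
$$
Let $v=\partial_z+b\,\partial_\xi$ be the vector with $v\Phi=0$. Then
$|v\Xi|=|v\bar\Xi|$ and $v\bar\Xi=-h_z+O^*(\ep)$, so $|b|\le2|h_z|+O^*(\ep)$. The
Levi form $\lambda=\partial\bar\partial\Phi(v,\bar v)$ equals
\begin{align}
\lambda&=|v\Xi|^2+|v\bar\Xi|^2-2\operatorname{Re}
\big(\bar\Xi\,(H_{z\bar z}+bH_{\xi\bar z}+\bar bH_{z\bar\xi}
+|b|^2H_{\xi\bar\xi})\big)\notag\\
&=2|h_z|^2-2\operatorname{Re}(\bar\Xi H_{z\bar z})
+O(|h_z||h_{\zeta\bar z}|)+O^*(\ep).\label{e.levi}
\end{align}
In particular $\lambda=O^*(\ep^{1-m})$. The density $\lambda|dz|^2$ is
independent of the chart up to $O^*(\ep)$.

The second term of \eqref{e.levi} may be large, but its integral is small. Let
$C'$ be a level surface of $\Xi$. It is compact, it lies at distance
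$O^*(\ep^m)$ from some $C_t$, and along it $\xi_z=h_z+O^*(\ep)$. Stokes' formula
gives
$$
0=-\int_{C'}\partial\bar\partial\Xi=\int_{C'}\big(H_{z\bar z}
+H_{\xi\bar z}\,\xi_z+H_{z\bar\xi}\,\overline{\xi_z}+O^*(\ep^{m+1})\big)
dz\wedge d\bar z .
$$
Multiply by the constant $\bar\Xi$, and replace $C'$ by $C_t$ at a cost of
$O^*(\ep)$. With \eqref{e.mixed} and \eqref{e.levi} we obtain
$$
\int_{C_t}\lambda\ \ge\ 2\|h_z\|^2-C\|h_z\|\,\|h_{\zeta\bar z}\|-O^*(\ep)
\ \ge\ cL^{-2}.
$$
By (P) there is $\varphi=O^*(\ep^{1-m})$ such that
$\lambda+\varphi_{z\bar z}\ge cL^{-3}$ everywhere, for small $\ep$.

Replacing $\Phi$ by $\Phi+\varphi$ changes $b$ by $O^*(\ep)$. The derivatives
$\Phi_{\xi\bar z}$, $\Phi_{\xi\bar\xi}$ are $O^*(1)$, and
$\varphi_{\xi\bar z}$, $\varphi_{\xi\bar\xi}$ are $O^*(\ep)$. So the Levi form of
$\Phi+\varphi$ on its complex tangent is
$\lambda+\varphi_{z\bar z}+O^*(\ep)>0$. Thus $\Phi+\varphi$ is the required
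barrier.

\subsection{Hyperbolic blocks}
If $\tilde E$ is smooth, we blow up one of its points. So every component $D_i$
of $\tilde E$ contains a node. On $D_i$ choose local harmonic functions with
$h_\alpha-h_\beta=\log g'_{\alpha\beta}(0)$. Let $e$ run over the branches of
$\tilde E$ at the nodes, and let $\nu$ be their number. Write $\bar e$ for the
other branch at the same node, and $h_e$ for the value of $h$ at the node on the
branch $e$.

Suppose that there is a sequence of sets $A$ for which the maximum $L$ of
$-\log|w_\alpha|$ on $A$ tends to infinity. Put $S=\sqrt L$.

{\it The nodes.} Let $e=\{y=0\}$, $s=-\log|x|$ and $s'=-\log|y|$. Let $a_e$ be the
maximum of $s+s'$ on $A\cap\{s=S,\ s'\ge S\}$, or $3S$ if that is larger. By the
maximum principle,
$$
\frac{s-S}{a_{\bar e}-2S}+\frac{s'-S}{a_e-2S}\le1
\qquad\text{on } A\cap\{s,s'\ge S\}.
$$
Equivalently, on this set
\begin{equation}\label{e.neck}
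s+s'\le a_e+\sigma_e(s-S),\qquad
\sigma_e=1-\frac{a_e-2S}{a_{\bar e}-2S}<1 .
\end{equation}
Note that
\begin{equation}\label{e.loss}
\sigma_e+\sigma_{\bar e}=-\frac{(a_e-a_{\bar e})^2}{(a_e-2S)(a_{\bar e}-2S)} .
\end{equation}

{\it The components.} Let $\mathcal T_i$ be a closed tube of fixed small radius
around $D_i$, cut off at $s=2S$ along each branch $e\subset D_i$. Let $L_i$ be
the maximum of $-\log|w_\alpha|$ on $A\cap\mathcal T_i$. Call $D_i$ {\it deep} if
$L_i\ge cL$ along the sequence, for some $c>0$. By \eqref{e.neck}, after passing
to a subsequence, some component is deep.

Let $D_i$ be deep, and let $\tau_e$, $e\subset D_i$, be bounded real numbers with
$\sum\tau_e\le-e^{-S/2}$. Let $k$ be the function of mean zero on $D_i$ which has
the singularities $\tau_es$ at the nodes, and whose Laplacian elsewhere is a
constant multiple of a fixed area form. This constant is a positive multiple of
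$\sum\tau_e$, so it is negative. Along the branch $e$ we have
$k=\tau_es+\text{const}+O(|x|)$. Regard $h_\alpha$ and $k$ as functions of $z$,
and glue the functions
$$\Psi=-\log|w_\alpha|+h_\alpha-k$$
by a partition of unity. This creates an error $O(|w_\alpha|)$, with all
derivatives, and no error near the nodes. So $\Psi$ is a barrier wherever
$|w_\alpha|\le e^{-S}$.

The maximum of $\Psi$ on $A\cap\mathcal T_i$ is at least $L_i-CS$. By (M) it is
attained at the end $s=2S$ of some branch $e$. Then \eqref{e.neck} shows that
$a_e>3S$, so $a_e$ is attained at a point of $A$ with $s=S$. Comparing the values
of $\Psi$ at the two points by means of \eqref{e.neck}, we conclude:
\begin{itemize}
\item[($*$)] The maximum of $\Psi$ is attained at the end of a branch $e$ for
which $\tau_e\le\sigma_e+O(e^{-S})$.
\end{itemize}

We apply ($*$) twice. First take $\tau_e=-2\nu$ for one branch and $\tau=2$ for
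the others. The maximum is then attained on that branch, and so
$a_e\ge L_i-CS$ for every $e\subset D_i$. Next take
$\tau_e=\max(\sigma_e,-2\nu)+e^{-S/2}$. These numbers violate the conclusion of
($*$), so their sum exceeds $-e^{-S/2}$. Since $\sigma_e<1$, it follows that
$$\sigma_e>-2\nu,\qquad \sum_{e\subset D_i}\sigma_e\ge-Ce^{-S/2}.$$
The first inequality gives $a_{\bar e}\ge cL$. So the neighbours of $D_i$, and
hence all components, are deep. Summing the second inequality over $i$ and using
\eqref{e.loss}, we find that
\begin{equation}\label{e.flat}
a_e-a_{\bar e}=O(e^{-S/5}),\qquad\sigma_e=O(e^{-S/5})\qquad\text{for all }e.
\end{equation}

{\it Case 1: the $h_\alpha$ are locally constant on every component.} Let
$e,e'\subset D_i$ and $\delta>0$. Take $\tau_e=-\delta/(10S)$, and
$\tau=\delta/(20\nu S)$ for the other branches. Then $|k|\le\delta/4$ on
$\mathcal T_i$. By ($*$) and \eqref{e.flat}, the maximum of $\Psi$ is attained on
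the branch $e$. Hence $a_{e'}+h_{e'}\le a_e+h_e+\delta/2+o(1)$. As $\delta$ is
arbitrary, $a_e+h_e$ depends only on $D_i$, up to $o(1)$. By \eqref{e.flat}, the
sum of $h_e-h_{\bar e}$ along any cycle of the dual graph is zero. So
$\log g'_{\alpha\beta}(0)$ is a coboundary on $\tilde E$. It vanishes on a
spanning tree, hence everywhere, and this contradicts hyperbolicity.

{\it Case 2: $dh\not\equiv0$ on some $D_i$.} Now we use that $A$ misses
$\tilde N$. Cut the $w_\alpha$-disc along the arc of $\gamma$ tangent to the
positive real axis. On the cut disc $\vartheta=\arg w_\alpha$ is bounded and
harmonic, and it is independent of $\alpha$ up to $O(|w_\alpha|)$. Take all
$\tau_e$ equal to a small fixed $\tau>0$. Choose $k$, proportional to $\tau$,
with the singularities $\tau s$ and with negative Laplacian outside a small
closed disc on which $dh\ne0$.

Consider $\Psi+\vartheta^2$. Up to $O(|w_\alpha|)$, its Levi form on the complex
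tangent $\partial_z+b\,\partial_\zeta$ is $-k_{z\bar z}+|b|^2/2$, and
$|b|\ge c|h_z-k_z|$. For small $\tau$ it is therefore a barrier near $D_i$, off
the cut. The argument for ($*$) now gives $\tau\le\sigma_e+O(1/S)$ for some $e$.
This contradicts \eqref{e.flat} and completes the proof of
Proposition~\ref{p.block}.

\section{Proof of Theorem~\ref{t.2}: the invariant measure}

\subsection{The sets $A_j$ approach a regular point}

\begin{lemma}\label{l.regular}
The set $A_\infty$ meets $N^\circ$.
\end{lemma}

\begin{proof}
Suppose not. By Proposition~\ref{p.block}, $A_\infty$ then meets an incomplete
block $E$. Its intersection matrix is invertible. So a small rational
perturbation of the multiplicities of $D$ along $E$ gives an effective divisor
$D'$, with the same support as $D$, which has positive degree on every component
of $E$. Near $E$, a multiple of $\mathcal O(D')$ has a metric of positive
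curvature. Minus the logarithm of the norm of its canonical section is a
strictly plurisubharmonic function $\Psi$ off $D'$, and it tends to $+\infty$ at
$D'$.

Let $B$ be a small compact neighbourhood of $E$. By (M), the maximum of $\Psi$ on
$A_j\cap B$ is attained on $\partial B$. It is bounded independently of $j$,
because $D'\cap\partial B\subset N^\circ$. So $A_\infty$ misses $E$, a
contradiction.
\end{proof}

Pass to a subsequence such that points $p_j\in A_j$ tend to $p\in N^\circ$.
Contract the incomplete blocks to points, by Grauert's criterion. This gives a
normal surface $Y'$, and we keep the notation $N$, $A_j$ for the images. Choose a
Hermitian form $\omega$ on $Y'$ which near each contracted point is the
Euclidean form of a local embedding. We do not need $\omega$ to be closed. Put
$$
\|v\|^2=\int dv\wedge d^cv\wedge\omega,\qquad
B(u,v)=\int dv\wedge d^cu\wedge\omega-\int v\,d^cu\wedge d\omega .
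$$
The form $d\omega$ vanishes near the contracted points. So, by the Poincar\'e
inequality on finitely many balls, $N$ has a neighbourhood $V\Subset Y'$ so thin
that the last integral is at most $\frac14\|u\|\|v\|$ whenever $v$ is supported
in $V$. We fix such a $V$.

Put $W_j=V\setminus(N\cup A_j)$. Call a smooth function {\it admissible} if it is
$0$ near $N$ and $1$ near $A_j\cup(Y'\setminus V)$.

\begin{lemma}\label{l.cap}
The infimum of $\|u\|$ over admissible functions tends to infinity with $j$.
\end{lemma}

\begin{proof}
Take coordinates $(z,w)$ centred at $p$, defined on the closed unit bidisc in
$V$, in which $N=\{\operatorname{Im}w=0\}$. We may assume that $p_j=(z_j,w_j)$
has $w_j$ in the upper half-disc $\Pi$. Fix $\delta>0$, and let $P$ be the
harmonic measure of $\partial\Pi\setminus[-\delta,\delta]$ in $\Pi$. Then
$P(w_j)\to0$, and $P\ge1/2$ where $|w|\ge\delta$. Define
$$v_j(z)=\min\big(1,\ \inf\{P(w):\ w\in\Pi,\ (z,w)\in A_j\}\big).$$
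This function is lower semicontinuous. It is superharmonic, by the maximum
principle on $A_j$ for the functions $g(z)-P(w)$ with $g$ harmonic. Since
$v_j\ge0$ and $v_j(z_j)\to0$, we have $v_j<1/2$ on a set of $z$ whose area is
bounded below.

For such $z$, the set $A_j$ meets the disc $\{z\}\times\{|w|<\delta\}$. By (D)
it meets every circle $\{z\}\times\{|w|=r\}$ with $\delta<r<1$. An admissible
function takes both values $0$ and $1$ on each of these circles. Hence
$\|u\|^2\ge c\log(1/\delta)$ for large $j$, with $c$ independent of $\delta$.
\end{proof}

\subsection{Almost pluriharmonic functions}
Constants denoted by $C$ do not depend on $j$. Fix $j$ and an admissible function
$u_0$. Let $\mathcal H$ be the completion of $C_0^\infty(W_j)$ for $\|\cdot\|$.
The Lax--Milgram theorem gives $u\in u_0+\mathcal H$ with $B(u,v)=0$ for all
$v\in\mathcal H$. Thus $dd^cu\wedge\omega=0$ on $W_j$. Testing with the negative
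parts of $u$ and $1-u$ shows that $0\le u\le1$.

Let $\phi$ be a cut-off function. If its support misses $N$, we test with
$\phi^2(1-u)$. If its support lies in $V\setminus A_j$, we test with $\phi^2u$.
In both cases
\begin{equation}\label{e.cacc}
\int\phi^2\,du\wedge d^cu\wedge\omega\le C\int(|d\phi|^2+\phi^2)\,\omega^2 .
\end{equation}

The boundary of $A_j$ may be very irregular, so we move it to infinity. Since
$Y\setminus A_j$ is locally pseudoconvex, minus the logarithm of the Euclidean
distance to $A_j$ is plurisubharmonic near $A_j$ in every chart. These functions
differ by bounded amounts on overlaps. Gluing them by maxima and smoothing
\cite[I.5]{De}, we obtain a smooth function $\psi\ge1$ on $\overline V\setminus
A_j$. It is constant near $N$, tends to $+\infty$ at $A_j$, and satisfies
$dd^c\psi\ge-C_j\omega$. For small $\eps>0$,
$$
\omega_\eps:=\omega+\eps\,dd^c(\psi-\log\psi)\ \ge\
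\tfrac12\omega+\eps\,d\log\psi\wedge d^c\log\psi .
$$
So $\omega_\eps$ is complete at $A_j$, equals $\omega$ near $N$, and has
$d\omega_\eps=d\omega$. Let $\|\cdot\|_\eps$, $B_\eps$ and $u_\eps$ be defined
with $\omega_\eps$ in place of $\omega$. The forms $B_\eps$ are uniformly
coercive, and again $0\le u_\eps\le1$.

Choose $u_1\in u_0+C_0^\infty(W_j)$ with $\|u_1-u\|\le1$. On the support of
$du_1$ the forms $\omega_\eps$ tend uniformly to $\omega$. So for small $\eps$ we
have $|B_\eps(u_1,v)|\le C\|v\|_\eps$ for all $v\in C_0^\infty(W_j)$, and
therefore $\|u_\eps-u_1\|_\eps\le C$. Fix such an $\eps$ and write $u_j=u_\eps$.
For every Borel set $Q$,
\begin{equation}\label{e.compare}
\int_Qdu_j\wedge d^cu_j\wedge\omega_\eps\le
C\int_Qdu\wedge d^cu\wedge\omega+C .
\end{equation}
Put $M_j=\|u_j\|^2$. Then $\|u_j\|_\eps^2\le CM_j+C$, and $M_j\to\infty$ by
Lemma~\ref{l.cap}. On the other hand, \eqref{e.cacc}, \eqref{e.compare} and
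Proposition~\ref{p.block} show that {\it the energy of $u_j$ stays bounded
outside any neighbourhood of $N$, and also on a fixed neighbourhood of each
complete block}.

Choose $\chi\in C_0^\infty(V)$, independent of $j$, as follows. It vanishes near
the finitely many complete blocks in $N\setminus N^\circ$, and it equals $1$ near
the part of $N$ that lies outside slightly smaller such fixed neighbourhoods of
these blocks. Then the energy of $u_j$ on the support of $d\chi$ is bounded.

\begin{lemma}\label{l.reilly}
We have $\int_{W_j}\chi^2|dd^cu_j|^2_{\omega_\eps}\,\omega_\eps^2\le C$.
\end{lemma}

\begin{proof}
The form $dd^cu_j$ is primitive for $\omega_\eps$. So $(dd^cu_j)^2$ is a fixed
negative multiple of $|dd^cu_j|^2\omega_\eps^2$. The function $u_j$ is smooth up
to $N^\circ$ from each side, and it vanishes there. Hence the restriction of
$d^cu_j$ to $N^\circ=\{\operatorname{Im}w=0\}$ is a multiple of the closed form
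$d\operatorname{Re}w$. So $d^cu_j\wedge dd^cu_j$ restricts to zero on $N^\circ$.

Let $\phi$ be a cut-off function whose support lies in $V$ and misses $A_j$ and
$N\setminus N^\circ$. Stokes' formula has no boundary term and gives
$$\int\phi^2(dd^cu_j)^2=-2\int\phi\,d\phi\wedge d^cu_j\wedge dd^cu_j .$$
By the Cauchy--Schwarz inequality, with all norms taken for $\omega_\eps$,
$$\int\phi^2|dd^cu_j|^2\le C\int|d\phi|^2|du_j|^2 .$$

Take $\phi=\chi\phi_1\phi_2$. The factor $\chi$ contributes a bounded amount to
the right side. The factor $\phi_1$ cuts off $A_j$. It is a function of
$k^{-1}\log\psi$, so its gradient tends uniformly to zero as $k\to\infty$, and so
does its contribution. The factor $\phi_2$ cuts off the balls of radius $r$
around the contracted points, and $|d\phi_2|\le C/r$. For small $r$ these balls
are far from $A_j$, and \eqref{e.cacc} holds there for $u_j$ itself. Their volume
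is $O(r^4)$, so the energy of $u_j$ in them is at most $Cr^2$. The contribution
of $\phi_2$ is thus bounded. Now let $k\to\infty$ and $r\to0$.
\end{proof}

The positive currents $T_j=M_j^{-1}du_j\wedge d^cu_j$, extended by zero, have
mass one. Let $T$ be the limit of a subsequence. It has mass one, is supported in
$N$, and vanishes near every complete block. In particular $\chi=1$ near its
support.

Let $\beta$ be a smooth $1$-form on $Y'$ supported where $\chi=1$. The
restriction of $du_j$ to $N^\circ$ is zero. So Stokes' formula, with the same
cut-off functions, and Lemma~\ref{l.reilly} give
$$
\Big|\int T_j\wedge d\beta\Big|
=\frac1{M_j}\Big|\int_{W_j}du_j\wedge dd^cu_j\wedge\beta\Big|
\le\frac{C\,\|u_j\|_\eps}{M_j}\longrightarrow0 .
$$
Thus {\it $T$ is closed}.

A closed positive current of bidimension $(1,1)$ has no mass at a point. So $T$
is carried by $N^\circ$, and by the support theorem \cite[III.2]{De} it is given
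by a nonzero transverse invariant measure $\mu$. If $\mu$ had an atom, then by
Siu's theorem the corresponding leaf would lie in a compact curve of $Y'$
contained in $N$. Such a curve belongs to a complete block, near which $T=0$. So
$\mu$ has no atoms.

\subsection{The measure has full support}
Let $Q\subset Y'$ be the support of $T$. Let $E$ be an incomplete block whose
image lies in $Q$. Choose small discs $\Delta_1,\dots,\Delta_r$, centred on
$N^\circ$ and transverse to the noncompact branches which leave $E$. Every leaf
passing close to $E$ outside $\{f=0\}$ meets all of these discs. So $\mu$ induces
on the set $\gamma$ of Lemma~\ref{l.cover} a finite $G$-invariant measure which
charges every neighbourhood of $0$.

Suppose that $g\in G$ is not the identity. Then it has no fixed point near $0$
other than $0$. The iterates under $g$ or $g^{-1}$ of a fundamental interval in
an arc of $\gamma$ are disjoint, have equal measure, and cover the end of that
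arc. Their measure must be zero, which is a contradiction. Hence $G$ is trivial.

The $w_\alpha$ now define a function on $\tilde U$. Its product over the fibres
of $\tilde U\to U$ is a holomorphic first integral near $E$, whose divisor is a
multiple of $D$. As $D$ has multiplicity $2$ on all noncompact branches, this
first integral equals $y_l^k$ in a suitable coordinate $y_l$ on $\Delta_l$, with
the same $k$ for all $l$. So the maps between the discs induced by the leaves
near $E$ are rotations by roots of unity. In particular they are finite in number
and analytic at the centres.

Add these maps to the holonomy pseudogroup of $N^\circ$. The compact set $Q$ is
covered by finitely many flow boxes and neighbourhoods of contracted points. Near
$Q$ we therefore have a finitely generated analytic pseudogroup which preserves
$\mu$. Let $Q_0\subset Q$ be a minimal set.

It is not a finite orbit, since that would give a complete block meeting $Q$. It
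is not a Cantor set either. For otherwise Theorem~\ref{t.Sa} would give a
contraction fixing a point of the support of $\mu$, which is impossible for a
locally finite invariant measure without atoms. So $Q_0$ has interior points. By
minimality it is open and closed in $N$, and $Q_0=N$.

Thus $\mu$ has full support and there are no complete blocks. Every leaf of
$N^\circ$ is dense, except perhaps the finitely many which contain a branch
leaving a block. The critical curve of $\pi$ meets each leaf of $N^\circ$ in a
discrete set, and the complement of that curve in $N^\circ$ is a dense open
subset of $M$. Transversals of $M$ that cross a block have finite measure, by
comparison with the discs $\Delta_l$. This is (c), and Theorem~\ref{t.2} is
proved.

\section{Proof of Theorem~\ref{t.1}}

An infinite group of germs of real analytic diffeomorphisms of $(\R,0)$ contains
an increasing germ other than the identity. That germ has orbits converging to
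$0$. This is incompatible with (b) and with (c) in Theorem~\ref{t.2}, which
settles the case $n=2$.

Let $n\ge3$. We cut $\G$ by algebraic surfaces which follow a loop with infinite
holonomy. Let $\ell$ be such a loop in a leaf of $M$. After a small deformation
it is real analytic and embedded in an affine open subset of $X$. Complexify it
to an annulus in the leaf, and move this annulus by a holomorphic vector field
transverse to the leaves. This gives a germ of complex surface along $\ell$. Its
normal bundle is trivial, so it is defined by $n-2$ holomorphic functions with
independent differentials.

A smooth curve in affine space is rationally convex. By the Oka--Weil theorem we
can approximate these functions near $\ell$ by rational functions
$z_3,\dots,z_n$. Choose regular functions $z_1,z_2$ on the affine open set such
that $z=(z_1,\dots,z_n)$ is a coordinate system near a point $p\in\ell$. Let $w$
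be a local first integral of the holomorphic extension of the Levi foliation
near $p$.

Let $P\subset\C^n$ be an affine plane close to $P_0=\{z_3=\dots=z_n=0\}$. Near
$\ell$, the set $z^{-1}(P)$ is a smooth surface transverse to the leaves, and it
contains a loop close to $\ell$ in the same leaf. Let $X_P$ be a
desingularization of the Zariski closure of this surface. By Sard's theorem, for
almost every $P$ the preimage of $\G$ in $X_P$ is, outside a set of real
dimension at most two, a transverse section of $\G^*$. It is therefore a compact
real analytic Levi-flat hypersurface, and it has a sheet with infinite holonomy.

By the case $n=2$, for almost every $P$ the function $dw(v)/dw(v')$ is algebraic
on $P$, where $v,v'$ span $P$ and $dw(v')\neq0$. Its degree is bounded on a set
of planes of positive measure. To satisfy a polynomial equation of bounded degree
is a complex analytic condition on $P$. So the conclusion holds for all planes
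close to $P_0$.

Take a basis $v_1,\dots,v_n$ of $\C^n$ consisting of vectors close to a fixed
vector of $P_0$ on which $dw$ does not vanish. On each line parallel to $v_i$ and
passing close to $z(p)$, the function $dw(v)/dw(v_i)$ is algebraic for an open
set of vectors $v$. By linearity it is algebraic for all $v$. Hence each function
$dw(v)/dw(v_1)$ is separately algebraic in the coordinates given by this basis.
It is then algebraic \cite[Ch.~IX]{BM}. So the graph of $[dw]$ has
$n$-dimensional Zariski closure, and this closure is the required web.

\section{Examples and Remarks}

\begin{ex}\label{e.triangle}
The hypothesis of Theorem~\ref{t.1} occurs in $\C\PP^2$, and its conclusion
cannot be improved to algebraicity of $\G$. Let $G$ be a cocompact Fuchsian
triangle group with orders $p_1,p_2,p_3$, acting diagonally on
$\mathbb D\times\C\PP^1$. The hypersurface $\mathbb D\times\partial\mathbb D$
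descends to the quotient, which fibres over $\mathbb D/G=\C\PP^1$.

Near an elliptic point of order $p$, the stabilizer multiplies both coordinates
$(s,u)$ by the same root of unity. Replace the singular fibre by a smooth one,
using the invariant coordinates $x=s^p$ and $y=s/u\in\C\PP^1$. We obtain a ruled
surface in which the hypersurface has the local equations $|x|^2=|y|^{2p_i}$. The
diagonal becomes a section disjoint from it. The conormal bundle of this section
is the sheaf of $1$-forms on $\C\PP^1$ with three simple poles, so its
self-intersection is $-1$.

Contracting the section, we get a real analytic Levi-flat hypersurface in
$\C\PP^2$ with exactly three singular points. Its leaves are dense, and
hyperbolic elements of $G$ give infinite holonomy. It is not real algebraic,
since the leaves of a real algebraic hypersurface lie in algebraic Segre
varieties. The underlying Riccati foliation is classical. $\diamond$
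\end{ex}

\begin{ex}[cf.~Lebl \cite{Le2}]
Case (b) of Theorem~\ref{t.2} cannot be omitted. Let $\gamma$ be a smooth compact
real analytic curve in the dual of $\R\PP^2$ which lies in no algebraic curve.
Let $\G$ be the union of $\R\PP^2$ and of the complexified lines
$\ell\in\gamma$. A nonreal point lies on a unique real line, so $\G$ is real
analytic outside $\R\PP^2$. Near a real point it is real analytic too: eliminate
the parameter of $\gamma$ from the equations $z\in\ell$, $\bar z\in\ell$ by a
resultant. An algebraic web extending the Levi foliation would project to an
algebraic curve in the dual plane containing $\gamma$. So there is no such web.
$\diamond$
\end{ex}

\begin{rem}
Case (c) occurs in the blow-up of $\C\PP^2$ at nine points of a smooth cubic,
when the normal bundle of the strict transform is Diophantine. That curve is then
surrounded by Levi-flat tori with dense leaves \cite{Br2}. For very general
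points their Levi foliation does not extend to a foliation of the surface, by a
theorem of Sad \cite{Sad}. We do not determine here for which hypersurfaces of
type (c) an algebraic web exists. Nor do we classify the sheets with finite
holonomy when $n\ge3$.
\end{rem}

\begin{rem}
The proof of Theorem~\ref{t.2} uses $\G$ only through
Proposition~\ref{p.model}. So it also applies to subanalytic images of compact
Levi-flat hypersurfaces. For instance, let $N$ be a connected compact nonsingular
real analytic Levi-flat hypersurface with a leaf of infinite holonomy, in an
arbitrary complex surface. Then the image of its Levi foliation under any
holomorphic map of generic rank two, from a neighbourhood of $N$ to a projective
surface, is tangent to an algebraic web.
\end{rem}

\end{document}
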